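# James's regularisation theorem for Ariki–Koike algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the lexicographically least composition factor of a Specht module of an Ariki–Koike algebra at a root of unity has multiplicity one. Its Kleshchev label is given by a combinatorial recursion which does not involve the ground field. We then determine all parameters for which this factor is always the least one in the dominance order. They include level two in quantum characteristic two.

## 1. Introduction

In [Ja1], James attached to every partition $\lambda$ a $p$-regular partition $\lambda^R$, obtained by sliding the nodes of $\lambda$ up their ladders. He proved that the decomposition numbers of the symmetric group in characteristic $p$ satisfy
$$[S^\lambda:D^{\lambda^R}]=1,\qquad [S^\lambda:D^\mu]=0\ \text{ unless }\ \mu\trianglerighteq\lambda^R. \tag{1}$$
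This regularisation theorem also holds for Hecke algebras of type $A$ at a primitive $e$th root of unity [Ja2]. It has a spin version [BK1] and a $q$-analogue [Fa].

The situation is different for Ariki–Koike algebras of level $l\ge2$. Their simple modules are labelled by Kleshchev multipartitions, which are defined by a crystal graph rather than by ladders. The problem of extending (1) arises already for $l=2$ and $e=2$. In that case an analogue was recently conjectured by Allen, Isaac, Moscariello, Muth, Uwase and Walton ([AIM], Section 10).

We treat this problem for all $e\ge 2$, all levels and all multicharges.

(i) We prove in Section 4 that (1) always holds when the dominance order is replaced by the lexicographic order. The multipartition $\lambda^R$ depends only on $\lambda$, $e$ and the multicharge.

(ii) We prove in Section 5 that (1) itself holds for every $\lambda$ if and only if either $l=1$, or $e=2$ and the multicharge changes value at most once. In the second case we give a ladder formula for $\lambda^R$.

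Thus James's theorem extends in full to $l=e=2$, and the change of order in (i) is unavoidable as soon as $l\ge2$ and $e\ge3$. Outside the cases listed in (ii), our description of $\lambda^R$ is recursive. We have not compared our ladder formula with the construction proposed in [AIM], but (1) determines $\lambda^R$ uniquely.

It is easy to produce *some* composition factor of multiplicity one, by iterated maximal restriction [GV]. The difficulty is to show that the *least* factor has this property. Our main tool is Jacon's description of the crystal of Kleshchev multipartitions by staggered sequences [Jac]. These sequences play the role of the ladder sequences of [LLT], and they express the multiplicity as a number of tableaux. If there were two such tableaux, their intersection and their union would each detect a composition factor, and we show that one of these two factors would be too small. Intersections and unions are used in a similar way for cell transfer in [LP] and for Harder–Narasimhan polytopes in [BKT]. The new ingredient is a triangularity property for *pairs* of tableaux (Proposition 3.3).

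Section 2 fixes the notation and recalls what is needed about Specht modules. Section 3 is devoted to staggered tableaux. Section 4 contains the multiplicity one theorem and the recursion for $\lambda^R$. The dominance order is studied in Section 5.

## 2. Ariki–Koike algebras

**2.1.** Fix $e\ge2$, put $I=\mathbf Z/e\mathbf Z$, and fix a multicharge $\kappa=(\kappa_1,\dots,\kappa_l)\in I^l$. We identify a multipartition $\lambda=(\lambda^1,\dots,\lambda^l)$ with its set of nodes
$$\{(k,r,c)\mid 1\le c\le\lambda^k_r\}.$$
The node $(k,r,c)$ has residue $\kappa_k+c-r\in I$, and a node of residue $i$ is called an $i$-node. Adjacent nodes have different residues. Hence, if $\nu\subset\lambda$ are multipartitions and $\lambda\setminus\nu$ consists of $i$-nodes, each of these nodes is addable to $\nu$.

A *row* is a pair $\rho=(k,r)$, and we write $\lambda_\rho=\lambda^k_r$. Rows are ordered lexicographically, and earlier rows are said to be *above* later ones. For multipartitions of the same size, $\mu\trianglerighteq\lambda$ means that
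$$\sum_{\rho\le z}\mu_\rho\ \ge\ \sum_{\rho\le z}\lambda_\rho\qquad\text{for every row }z.$$
We write $\mu>\lambda$ if $\mu_\rho>\lambda_\rho$ in the first row $\rho$ where they differ. This *lexicographic order* is total, and it refines the dominance order $\trianglerighteq$.

The *$i$-word* of $\lambda$ is the list of its addable and removable $i$-nodes, read from top to bottom. Adding an $i$-node changes the corresponding letter from addable to removable and leaves the rest of the $i$-word unchanged.

In the $i$-word, repeatedly delete an addable letter together with a removable letter immediately following it. If an addable letter survives, the crystal operator $\tilde f_i$ adds the highest such node. The *Kleshchev multipartitions* are those obtained from $\emptyset$ by applying these operators. For $l=1$ they are the $e$-regular partitions.

**2.2.** Let $q$ be an element of multiplicative order $e$ in a field. Let $H_n$ be the Ariki–Koike algebra over this field with parameters $q$ and $q^{\kappa_1},\dots,q^{\kappa_l}$. For a finite-dimensional $H_n$-module $M$ and $\mathbf j\in I^n$, let $M_{\mathbf j}$ be the simultaneous generalised eigenspace of the Jucys–Murphy elements for the eigenvalues $q^{j_1},\dots,q^{j_n}$. The functor $M\mapsto M_{\mathbf j}$ is exact.

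Each multipartition $\lambda$ of $n$ labels a Specht module $S^\lambda$. We use two standard facts.

**(A)** The dimension of $S^\lambda_{\mathbf j}$ is the number of standard tableaux of shape $\lambda$ with residue sequence $\mathbf j$ [JM].

**(B)** The simple $H_n$-modules $D^\mu$ are labelled by the Kleshchev multipartitions $\mu$ of $n$. The numbers $d_{\lambda\mu}=[S^\lambda:D^\mu]$ satisfy $d_{\mu\mu}=1$, and $d_{\lambda\mu}=0$ unless $\mu\trianglerighteq\lambda$ [DJM, Ar].

Our labelling extends James's labelling by regular partitions. To pass to the restricted convention of these references, transpose the components, reverse their order, and negate the residues.

Nothing about $H_n$ other than (A) and (B) will be used. Our results therefore apply also to degenerate cyclotomic Hecke algebras in characteristic $e$ (see [BK2]).

**2.3.** Let $\mathbf i=(i_1,\dots,i_m)\in I^m$. A *tableau of type $\mathbf i$ and shape $\lambda$* is a chain of multipartitions
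$$T:\quad \emptyset=T_0\subset T_1\subset\dots\subset T_m=\lambda$$
such that $T_j\setminus T_{j-1}$ consists of $i_j$-nodes. Its *content* is $\mathbf a=(a_1,\dots,a_m)$, where $a_j=|T_j\setminus T_{j-1}|\ge0$. Let $t_\lambda(\mathbf i,\mathbf a)$ be the number of tableaux of shape $\lambda$, type $\mathbf i$ and content $\mathbf a$.

Let $\mathbf j$ consist of $a_1$ copies of $i_1$, followed by $a_2$ copies of $i_2$, and so on. The nodes of $T_j\setminus T_{j-1}$ can be added in any order, so (A) gives
$$\dim S^\lambda_{\mathbf j}=a_1!\cdots a_m!\;t_\lambda(\mathbf i,\mathbf a).$$
Put $m_\mu(\mathbf i,\mathbf a)=\dim D^\mu_{\mathbf j}/(a_1!\cdots a_m!)$. Then
$$t_\lambda(\mathbf i,\mathbf a)=\sum_\mu d_{\lambda\mu}\,m_\mu(\mathbf i,\mathbf a),\qquad 0\le m_\mu(\mathbf i,\mathbf a)\le t_\mu(\mathbf i,\mathbf a). \tag{2}$$
We call $\mu$ a *factor of $\lambda$* if $d_{\lambda\mu}\ne0$. The following is immediate from (2).

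**Lemma 2.1.** *If $\lambda$ has a tableau of type $\mathbf i$ and content $\mathbf a$, then so does some factor of $\lambda$.*

## 3. Staggered tableaux

**3.1.** An inclusion $\mu^-\subset\mu$ is a *staggered step* of residue $i$ and size $a\ge1$ if the first $a$ letters of the $i$-word of $\mu^-$ are addable and $\mu$ is obtained by adding these nodes. Equivalently, the nodes of $\mu\setminus\mu^-$ are the first $a$ letters of the $i$-word of $\mu$. A tableau is *staggered* if each of its nontrivial steps is staggered.

Jacon has characterised Kleshchev multipartitions by the existence of a staggered sequence. We need only the following consequence of his theorem.

**Theorem 3.1** (Jacon [Jac]). *Every Kleshchev multipartition is the shape of a staggered tableau.*

**3.2.** For multipartitions $\alpha,\beta,\mu$, possibly of different sizes, write
$$(\alpha,\beta)\prec\mu$$
if $\alpha$ and $\beta$ are not both equal to $\mu$ and, in the first row $\rho$ where one of them differs from $\mu$, we have $\alpha_\rho\le\mu_\rho$ and $\beta_\rho\le\mu_\rho$.

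When the three sizes are equal, this implies that $\alpha<\mu$ or $\beta<\mu$. In that case we also have $(\alpha,\alpha)\prec\mu$ if and only if $\alpha<\mu$.

**Lemma 3.2.** *Let $\mu^-\subset\mu$ be a staggered step of residue $i$ and size $a$. Let $\alpha,\beta$ be obtained from $\alpha^-,\beta^-$ by adding $i$-nodes, $2a$ nodes in all.*

*(i) If $(\alpha^-,\beta^-)\prec\mu^-$, then $(\alpha,\beta)\prec\mu$.*

*(ii) If $\alpha^-=\beta^-=\mu^-$, then either $(\alpha,\beta)\prec\mu$ or $\alpha=\beta=\mu$.*

*Proof —* Let $z$ be the row of the lowest node of $\mu\setminus\mu^-$. All letters of the $i$-word of $\mu^-$ in rows $\le z$ are addable and belong to $\mu$. Whether a node is addable depends only on its own row and the preceding one. Hence:

$(*)$ if $\sigma\le z$ and $\alpha^-$ agrees with $\mu^-$ in all rows $\le\sigma$, then $\alpha_\sigma\le\mu_\sigma$.

The same holds for $\beta$.

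Suppose first that $\alpha^-$ and $\beta^-$ agree with $\mu^-$ in all rows $\le z$. By $(*)$, we have $\alpha_\sigma,\beta_\sigma\le\mu_\sigma$ for all $\sigma\le z$. If one of these inequalities is strict, then $(\alpha,\beta)\prec\mu$. Otherwise all $2a$ new nodes lie in rows $\le z$. Below $z$, the multipartitions $\alpha,\beta,\mu$ then coincide with $\alpha^-,\beta^-,\mu^-$ respectively. This proves (ii), and also (i) in the present case.

It remains to prove (i) when the first row $\rho$ in which $\alpha^-$ or $\beta^-$ differs from $\mu^-$ satisfies $\rho\le z$. We claim that
$$\alpha_\sigma\le\mu_\sigma,\qquad \beta_\sigma\le\mu_\sigma\qquad(\sigma\le\rho). \tag{3}$$
For $\alpha$, this follows from $(*)$ unless $\sigma=\rho$ and $\alpha^-_\rho<\mu^-_\rho$. In that case
$$\alpha_\rho\le\alpha^-_\rho+1\le\mu^-_\rho\le\mu_\rho. \tag{4}$$
The argument for $\beta$ is the same.

If one of the inequalities (3) is strict, we are done. Assume that all are equalities. By symmetry we may suppose that $\alpha^-_\rho<\mu^-_\rho$. Then the four terms of (4) have a common value $c$.

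Write $\rho=(k,r)$. The node $(k,r,c)$ belongs to $\alpha\setminus\alpha^-$, so it has residue $i$. It is the last node of its row in $\mu^-$. Since $\rho\le z$, it is not removable from $\mu^-$. Therefore $(k,r+1,c)\in\mu^-$, and so $\mu^k_{r+1}=c$.

The node $(k,r+1,c)$ is not in $\alpha^-$, because $(k,r,c)$ is not. Its residue is different from $i$, so it is not in $\alpha$ either. Thus
$$\alpha^k_{r+1}<c=\mu^k_{r+1},\qquad \beta^k_{r+1}\le\beta^k_r=c.$$
It follows that $(\alpha,\beta)\prec\mu$. $\square$

**Proposition 3.3.** *Let $T$ be a staggered tableau of shape $\mu$, type $\mathbf i$ and content $\mathbf a$. Let $U,V$ be tableaux of type $\mathbf i$ and shapes $\alpha,\beta$, whose contents add up to $2\mathbf a$. Then either $U=V=T$, or $(\alpha,\beta)\prec\mu$.*

*Proof —* When $a_j=0$, the $j$th step of all three tableaux is trivial. If $U,V,T$ are not all equal, let $j$ be the first index at which they differ. Lemma 3.2 (ii) gives $(U_j,V_j)\prec T_j$. By Lemma 3.2 (i), this relation persists at every later step. $\square$

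**Corollary 3.4.** *With the same notation, $t_\mu(\mathbf i,\mathbf a)=1$ and $t_\nu(\mathbf i,\mathbf a)=0$ for $\nu>\mu$. If $\mu$ is Kleshchev, then $m_\mu(\mathbf i,\mathbf a)=1$.*

*Proof —* The first assertion is the case $U=V$ of Proposition 3.3. For the second, take $\lambda=\mu$ in (2). The terms indexed by $\nu>\mu$ vanish by the first assertion, and those indexed by $\nu<\mu$ vanish by (B). $\square$

**Remark.** The first assertion of Corollary 3.4 is the triangularity behind the proof of the Dipper–James–Murphy conjecture in [Jac]. The case $U\ne V$ of Proposition 3.3 is what gives multiplicity one.

## 4. The regularisation map

**4.1.** For a multipartition $\lambda$, let $\lambda^R$ be its lexicographically least factor. By (B), we have $\lambda^R\trianglerighteq\lambda$, with equality exactly when $\lambda$ is Kleshchev. Lemma 2.1 and Corollary 3.4 give an upper bound.

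**Lemma 4.1.** *If $\lambda$ has a tableau with the same type and content as a staggered tableau of shape $\mu$, then $\lambda^R\le\mu$.*

We now come to the main result.

**Theorem 4.2.** *For every multipartition $\lambda$,*
$$[S^\lambda:D^{\lambda^R}]=1.$$
*Moreover, if a staggered tableau of shape $\lambda^R$ has type $\mathbf i$ and content $\mathbf a$, then $t_\lambda(\mathbf i,\mathbf a)=1$.*

*Proof —* Put $\mu=\lambda^R$. By Theorem 3.1 there is a staggered tableau $T$ of shape $\mu$. Choose any one, with type $\mathbf i$ and content $\mathbf a$.

In (2), we have $d_{\lambda\nu}=0$ for $\nu<\mu$. By Corollary 3.4, we have $m_\nu(\mathbf i,\mathbf a)=0$ for $\nu>\mu$, and $m_\mu(\mathbf i,\mathbf a)=1$. Hence
$$d_{\lambda\mu}=t_\lambda(\mathbf i,\mathbf a). \tag{5}$$

Suppose that $\lambda$ has two different tableaux $X,Y$ of type $\mathbf i$ and content $\mathbf a$. Put
$$U_j=X_j\cap Y_j,\qquad V_j=X_j\cup Y_j.$$
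Both $U_j\setminus U_{j-1}$ and $V_j\setminus V_{j-1}$ are contained in $(X_j\setminus X_{j-1})\cup(Y_j\setminus Y_{j-1})$. Thus $U$ and $V$ are tableaux of type $\mathbf i$ and shape $\lambda$.

Since $|U_j|+|V_j|=|X_j|+|Y_j|$, their contents add up to $2\mathbf a$. Since $X\ne Y$, we have $|U_j|<|X_j|$ for some $j$, so the content of $U$ is not $\mathbf a$.

By Lemma 2.1 there are tableaux $U',V'$ of type $\mathbf i$, with the same contents as $U,V$, whose shapes $\alpha,\beta$ are factors of $\lambda$. As $U'\ne T$, Proposition 3.3 gives $(\alpha,\beta)\prec\mu$. Therefore $\alpha<\mu$ or $\beta<\mu$, contrary to the definition of $\mu$.

So both sides of (5) are equal to $1$. $\square$

**4.2.** We next compute $\lambda^R$ without reference to modules. Clearly $\emptyset^R=\emptyset$.

Let $\lambda\ne\emptyset$. Choose a residue $i$ and remove $a\ge1$ removable $i$-nodes from $\lambda$, obtaining $\nu$. If the $i$-word of $\nu^R$ begins with $a$ addable letters, add these nodes to $\nu^R$. Call each multipartition obtained in this way a *candidate* for $\lambda$.

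**Theorem 4.3.** *Every nonempty multipartition $\lambda$ has a candidate, and $\lambda^R$ is its lexicographically least candidate. In particular, the map $\lambda\mapsto\lambda^R$ depends only on $e$ and $\kappa$.*

*Proof —* Let $\pi$ be a candidate, arising from $i,a,\nu$. Choose a staggered tableau of shape $\nu^R$. By Theorem 4.2, $\nu$ has a tableau of the same type and content. Extend these two tableaux by the steps $\nu^R\subset\pi$ and $\nu\subset\lambda$. The first remains staggered, so Lemma 4.1 gives $\lambda^R\le\pi$.

It remains to show that $\mu=\lambda^R$ is a candidate. Choose a staggered tableau of shape $\mu$ without trivial steps. Let its last step $\mu^-\subset\mu$ have residue $i$ and size $a$. By Theorem 4.2, $\lambda$ has a tableau of the same type and content. Let $\nu\subset\lambda$ be its last step. Lemma 4.1 gives $\nu^R\le\mu^-$, and it suffices to prove equality.

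Suppose that $\nu^R<\mu^-$. Choose a staggered tableau of shape $\nu^R$, with type $\mathbf j$ and content $\mathbf b$. By Theorem 4.2, $\nu$ has a tableau of this type and content. Thus $\lambda$ has one of type $(\mathbf j,i)$ and content $(\mathbf b,a)$. By Lemma 2.1, so does some factor $\pi$ of $\lambda$.

Let $\pi^-\subset\pi$ be the last step of this tableau. Corollary 3.4 gives
$$\pi^-\le\nu^R<\mu^-.$$
Apply Lemma 3.2 (i) with $\alpha^-=\beta^-=\pi^-$ and $\alpha=\beta=\pi$. We obtain $\pi<\mu$, a contradiction. $\square$

**Remark.** Choose one multipartition in each fibre of $\lambda\mapsto\lambda^R$. By Theorems 4.2 and 4.3, the corresponding rows of the decomposition matrix form a unitriangular matrix, over every field of the kind considered in 2.2. In particular, every Specht module belongs to a unitriangular basic set which is independent of the field.

## 5. Ladders and the dominance order

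**5.1.** Say that $(e,\kappa)$ has *James's property* if $\mu\trianglerighteq\lambda^R$ for every multipartition $\lambda$ and every factor $\mu$ of $\lambda$. A factor which is least for dominance is also least lexicographically. By Theorem 4.2, James's property is therefore equivalent to the existence of any map $R$ satisfying (1).

**Theorem 5.1.** *The pair $(e,\kappa)$ has James's property if and only if one of the following holds:*

*(i) $l=1$;*

*(ii) $e=2$, and $\kappa_k\ne\kappa_{k+1}$ for at most one $k$.*

Case (i) is James's theorem [Ja1, Ja2]. We prove the property in case (ii) in 5.2, and exclude all other cases in 5.3 and 5.4.

**5.2.** Assume (ii). Put $\varepsilon_k=0$ if $\kappa_k=\kappa_l$, and $\varepsilon_k=1$ otherwise. The assumption says that $\varepsilon_1\ge\dots\ge\varepsilon_l$. For $h\ge1$, define the *ladder*
$$L_h=\{(k,r,c)\mid r+c-1+\varepsilon_k=h\}.$$
Its nodes have residue $i_h=\kappa_l+h-1$. In component $k$, it has one node in each of the first $h-\varepsilon_k$ rows. The left and upper neighbours of a node of $L_h$, when they exist, belong to $L_{h-1}$.

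Put $n_h(\lambda)=|\lambda\cap L_h|$. Let $\lambda^L$ be the set consisting of the highest $n_h(\lambda)$ nodes of each $L_h$. Thus nodes slide up their ladders, passing into earlier components when possible. We call $\lambda$ *packed* if $\lambda=\lambda^L$.

The *ladder tableau* of $\lambda$ is the chain with terms $\lambda\cap(L_1\cup\dots\cup L_h)$, for $h$ up to any sufficiently large bound. Its type is $(i_h)$ and its content is $(n_h(\lambda))$.

**Lemma 5.2.**

*(i) The set $\lambda^L$ is a multipartition.*

*(ii) The ladder tableau of a packed multipartition is staggered.*

*(iii) Every Kleshchev multipartition is packed.*

*Proof —* (i) Fix $h\ge1$ and put $c_k=h-\varepsilon_k$, so that $c_1\le\dots\le c_l$. Suppose that $\lambda^L$ contains the node of $L_{h+1}$ in row $(k,r)$. This means that
$$n_{h+1}(\lambda)\ge\sum_{j<k}(c_j+1)+r.$$
To see that its left and upper neighbours belong to $\lambda^L$, it is enough to prove that
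$$n_h(\lambda)\ge\sum_{j<k}c_j+\min(r,c_k). \tag{6}$$

Call component $j$ of $\lambda$ *full* if it contains all $c_j+1$ nodes of $L_{h+1}$ in that component. It then contains all $c_j$ nodes of $L_h$ there.

A component which is not full has at least as many nodes in $L_h$ as in $L_{h+1}$. Indeed, fix a missing node of $L_{h+1}$ in that component. Send the nodes above it to their left neighbours, and the nodes below it to their upper neighbours. This map is injective.

If there are $f$ full components, we get $n_h(\lambda)\ge n_{h+1}(\lambda)-f$. This proves (6) when $f<k$. When $f\ge k$, the full components alone give $n_h(\lambda)\ge c_1+\dots+c_k$, and (6) follows again.

(ii) Consider a nontrivial step $T_{h-1}\subset T_h$ of the ladder tableau, and let $z$ be the row of its lowest node. Every row $\le z$ which meets $L_h$ ends on $L_h$ in $T_h$, and its last node is removable. The other rows $\le z$ are empty in $T_h$. All addable nodes in rows $\le z$ consequently lie in $L_{h+1}$, and do not have residue $i_h$. So the $i_h$-word of $T_h$ begins with the nodes of $T_h\setminus T_{h-1}$.

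(iii) By Theorem 3.1, it suffices to show that a staggered step $\mu^-\subset\mu$ preserves the property of being packed. Let $\gamma\in(\mu\setminus\mu^-)\cap L_h$, and let $\delta\in L_h\setminus\mu^-$ lie above $\gamma$. If $\delta$ is addable to $\mu^-$, then $\delta\in\mu$, as required.

Suppose that $\gamma$ has a left or upper neighbour. This neighbour belongs to $\mu^-\cap L_{h-1}$, and lies in the row of $\gamma$ or in the preceding row. Since $\mu^-$ is packed, it contains every node of $L_{h-1}$ above $\gamma$. Hence $\delta$ is addable.

Otherwise $\gamma=(k,1,1)$, and $\delta$ lies in a component $j<k$. Since $\varepsilon_j\ge\varepsilon_k$, we must have $\delta=(j,1,1)$, which is again addable. $\square$

**Proposition 5.3.** *Under assumption (ii) of Theorem 5.1, we have $\lambda^R=\lambda^L$, and every factor of $\lambda$ dominates $\lambda^L$.*

*Proof —* Let $\nu$ be a factor of $\lambda$. By Lemma 5.2 it is packed, and its ladder tableau is staggered. By Corollary 3.4 and (2), $\lambda$ has a tableau $U$ of type $(i_h)$ and content $(n_h(\nu))$.

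We have $U_1\subset L_1$, and induction gives $U_j\subset L_1\cup\dots\cup L_j$. Therefore
$$\sum_{h\le j}n_h(\nu)\le\sum_{h\le j}n_h(\lambda)\qquad\text{for all }j. \tag{7}$$

Fix a row $z$, and let $b_h$ be the number of nodes of $L_h$ in rows $\le z$. A packed multipartition $\pi$ has
$$B(\pi)=\sum_h\max(n_h(\pi)-b_h,0)$$
nodes below $z$.

Suppose that $B(\nu)>0$, and let $j$ be the largest index with $n_j(\nu)>b_j$. Then $\nu$ contains every node of $L_j$ in rows $\le z$. It also contains every node to the left of one of these. Thus $n_h(\nu)\ge b_h$ for all $h\le j$, and (7) gives
$$B(\nu)=\sum_{h\le j}(n_h(\nu)-b_h)\le\sum_{h\le j}(n_h(\lambda)-b_h)\le B(\lambda^L).$$
The inequality $B(\nu)\le B(\lambda^L)$ also holds when $B(\nu)=0$. As $z$ was arbitrary, $\nu\trianglerighteq\lambda^L$.

Finally, the ladder tableaux of $\lambda$ and $\lambda^L$ have the same type and content, and the second is staggered. Lemma 4.1 gives $\lambda^R\le\lambda^L$. Hence $\lambda^R=\lambda^L$. $\square$

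**5.3.** Suppose that $e\ge3$ and $l\ge2$. After shifting all residues, we may assume that $\kappa_1=0$ and $\kappa_2=-t$, where $0\le t<e$. Put
$$\lambda=\big((2,1^{e-2}),(t+2),\emptyset,\dots,\emptyset\big),\qquad
\mu=\big((2,1^{e-1}),(t+1),\emptyset,\dots,\emptyset\big).$$

We first show that $\lambda$ is not Kleshchev. Suppose that it has a staggered tableau. The $0$-node $(1,1,1)$ is added no later than the $0$-node $(2,1,t+1)$. Consider the later step which adds the $1$-node $(2,1,t+2)$. After this step, the first component is nonempty and has no addable $1$-node. It therefore contains $(1,1,2)$. It does not contain $(1,e-1,1)$, since otherwise $(1,e,1)$ would be addable.

When the $2$-node $(1,e-1,1)$ is eventually added, $(1,1,3)$ is thus an addable $2$-node above it. This node does not belong to $\lambda$, so the step is not staggered. By Theorem 3.1, $\lambda$ is not Kleshchev.

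On the other hand, the following steps form a staggered tableau of shape $\mu$.

1. Add the nodes $(2,1,1),\dots,(2,1,t)$ one at a time.
2. Add the two $0$-nodes $(1,1,1)$ and $(2,1,t+1)$.
3. Add the nodes $(1,2,1),\dots,(1,e-1,1)$ one at a time.
4. Add the two $1$-nodes $(1,1,2)$ and $(1,e,1)$.

Replacing $(1,e,1)$ by $(2,1,t+2)$ in the last step gives a tableau of shape $\lambda$ with the same type and content. Hence $\lambda<\lambda^R\le\mu$.

In particular, the first component of $\lambda^R$ contains $(2,1^{e-2})$. It cannot be equal to this partition, since $\lambda$ is the greatest multipartition of its size with that first component. So the first component of $\lambda^R$ has more than $e$ nodes.

Now $\lambda$ also has a tableau of type and content
$$(-t,\dots,-1,\ 0,\ 1,\ -1,\dots,2-e),\qquad (1^t,\ 2,\ 2,\ 1^{e-2}).$$
In any tableau with this type and content, the first $t$ nodes lie outside the first component. Each of the next two steps adds at most one node to that component, because $e\ge3$. The first component of its shape therefore has at most $e$ nodes.

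By Lemma 2.1, some factor of $\lambda$ has at most $e$ nodes in its first component. This factor does not dominate $\lambda^R$, so James's property fails.

**Remark.** For $e=3$ and $\kappa=(0,0)$, this example is $\lambda=((2,1),(2))$. Here $\lambda^R=((2,1,1),(1))$, and $((3),(2))$ is a factor incomparable with it.

**5.4.** Finally, suppose that $e=2$ and that $\kappa$ changes value at least twice. We may assume that $\kappa$ begins with $p$ zeros, followed by $s$ ones and another zero, where $p,s\ge1$. Put $u=p+s+1$. Let $\lambda$ have the partition $(1)$ in components $1,\dots,p+1$ and $u$, all its other components being empty.

Consider its nodes
$$x=(1,1,1),\qquad y=(p+1,1,1),\qquad w=(u,1,1),$$
of residues $0,1,0$. A staggered tableau of shape $\lambda$ would have to satisfy three conditions.

- The node $y$ is added before $x$, since otherwise $(1,1,2)$ is an addable $1$-node above $y$.
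- The node $w$ is added before $y$, since otherwise $(p+1,1,2)$ is an addable $0$-node above $w$.
- The node $x$ is added no later than $w$.

These conditions are incompatible, so $\lambda$ is not Kleshchev.

Let $\mu$ have $(1)$ in its first $p$ components and $(2)$ in component $p+1$, all its other components being empty. It has a staggered tableau of type $(1,0)$ and content $(1,p+1)$. Since $\lambda$ has a tableau of the same type and content, $\lambda<\lambda^R\le\mu$.

Thus $\lambda^R$ contains the nodes $(k,1,1)$ for $k\le p+1$. It has exactly one further node. Because $\lambda^R>\lambda$, that node lies in a component of index less than $u$.

However, $\lambda$ also has a tableau of type $(0,1)$ and content $(p+1,1)$. The first step of any such tableau occupies $p+1$ different components of charge $0$, and one of them has index at least $u$. By Lemma 2.1, some factor of $\lambda$ has a node in such a component. This factor does not dominate $\lambda^R$.

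This completes the proof of Theorem 5.1. $\square$
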